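\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{main}{Theorem \ref{T:main}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand{\bd}{\partial}

\begin{document}

\title{Growth and disjoint paths in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benjamini and Papasoglu proved that in a doubling planar graph every
ball $B(v,n)$ lies in a finite domain whose boundary is contained in
$B(v,6n)$ and has $O(n)$ vertices. We give a short proof, which uses
only Menger's theorem and the bound on the number of edges of a
bipartite planar graph.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ is a connected, locally finite graph with path
metric $d$. (For a disconnected graph, argue in one component.) We
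write $B(a,n)$ and $S(a,n)$ for the closed ball and the sphere of
radius $n$ about a vertex $a$, and $V(a,n)$ for the number of vertices
of $B(a,n)$. Sets of vertices are identified with the subgraphs they
induce.

\begin{Def}
$\Gamma$ is \emph{doubling}, with constant $C$, if
$V(a,2n)\leq CV(b,n)$ for all vertices $a,b$ and all integers
$n\geq 1$.
\end{Def}

\begin{Def}
A \emph{domain} is a connected set of vertices. The \emph{boundary}
$\bd\Omega$ of a set $\Omega$ consists of the vertices outside
$\Omega$ that are adjacent to it.
\end{Def}

The purpose of this note is to give a simple proof of the theorem of
Benjamini and Papasoglu \cite{BP}, in the following explicit form.

\begin{main}
Suppose that $\Gamma$ is planar and doubling with constant $C$. For
every vertex $v$ and every integer $n\geq 1$ there is a finite domain
$\Omega$ with
$$B(v,n)\subset\Omega,\qquad \Omega\cup\bd\Omega\subset B(v,6n),
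\qquad |\bd\Omega|\leq 9C^3n.$$
\end{main}

Cuts of linear size were found earlier by Krikun \cite{Kr} in the
uniform infinite planar triangulation. Ebrahimnejad and Lee discuss
the theorem in \cite{EL1,EL2}, but the only proof we know of is the
original one. That proof embeds $\Gamma$ in the plane, parametrises
the outer contour of a ball and shortens it along geodesics. Winding
numbers, an extremal choice of the first geodesic and an iteration
over the clusters of a net are used to show that the new curve still
surrounds $v$. The resulting bound is $(C^4+1)(2n+1)$.

From \cite{BP} we keep the observation that doubling bounds the size
of a net in a sphere. The rest is replaced by one count of disjoint
paths, for which no curve has to be constructed and no embedding
chosen. The tools are familiar from separator theory. Menger's theorem
is used in the proof of the planar separator theorem by Alon, Seymour
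and Thomas \cite{AST}, and Klein, Plotkin and Rao \cite{KPR} build
complete bipartite minors from distance layers. The closest argument
we know is that of Distel et al.\ \cite{DDE} (see also
\cite[Appendix B]{Dis}), who study disjoint paths between two
connected sets in graphs with no $K_{3,t}$ minor.
\medskip

As in \cite{BP}, the theorem bounds the isoperimetric profile. For
infinite $\Gamma$ put
$I_\Gamma(n)=\min\{|\bd\Omega| : n\leq|\Omega|<\infty\}$. Applying the
theorem to the first ball with at least $n$ vertices gives:

\begin{Cor}
If $\Gamma$ is infinite, planar and doubling with constant $C$, then
for every vertex $v$,
$$I_\Gamma(n)\leq 9C^3\min\{k\geq 1 : V(v,k)\geq n\}.$$
\end{Cor}

\subsection{Idea of the proof}

By Menger's theorem it is enough to bound the number of disjoint paths
across an annulus around $v$. Imagine first that the outside of the
annulus is connected, and that all the paths pass near one vertex $w$
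in the middle of the annulus. \emph{Sort the paths by their distance
$j$ from $w$.} Three paths with the same $j\geq 1$ would each be
adjacent to the inside, to the outside and to the ball $B(w,j-1)$,
giving a $K_{3,3}$ minor. So each $j$ occurs at most twice, and there
are only $O(n)$ values of $j$. In general, doubling leaves boundedly
many vertices $w$ and boundedly many outer components to consider, and
each $j$ occurs a bounded number of times.

\section{Growth and disjoint paths}

We use two textbook facts (see \cite[Chapters 3 and 4]{Die}). Disjoint
always means vertex-disjoint.

\begin{itemize}
\item[(M)] \emph{Menger's theorem.} Let $A,A'$ be sets of vertices of a
finite graph. If every family of disjoint paths from $A$ to $A'$ has
at most $m$ members, then some set of at most $m$ vertices meets every
path from $A$ to $A'$.

\item[(E)] \emph{Euler's bound.} A simple bipartite planar graph with
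$p\geq 3$ vertices has at most $2p-4$ edges.
\end{itemize}

Recall also that a finite graph obtained from a planar graph by
deletions and by contracting disjoint connected sets is planar. The
contracted sets may be infinite, since only a finite connected part of
each is needed.

\begin{Thm}\label{T:main}
Suppose that $\Gamma$ is planar and doubling with constant $C$. For
every vertex $v$ and every integer $n\geq 1$ there is a finite domain
$\Omega$ with
$$B(v,n)\subset\Omega,\qquad \Omega\cup\bd\Omega\subset B(v,6n),
\qquad |\bd\Omega|\leq 9C^3n.$$
\end{Thm}

\begin{proof}
Put $K=C^3$. A subset of $B(v,7n)$ whose points are pairwise more than
$2n$ apart has at most $K$ points. Indeed, the balls of radius $n$
about these points are disjoint, lie in $B(v,8n)$, and have at least
$V(v,8n)/K$ vertices each.

We apply this twice. First, let $N$ be a maximal such subset of
$S(v,3n)$. Then $|N|\leq K$, and all of $S(v,3n)$ is within distance
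$2n$ of $N$. Second, let $D$ be the union of the components of
$\Gamma-B(v,5n)$ that meet $S(v,6n+1)$. Points of this sphere in
different components are more than $2n$ apart, so $D$ has at most $K$
components. Every vertex outside $B(v,6n)$ is in $D$, as one sees by
following a geodesic towards $v$.

Thus $H=\Gamma-(B(v,n)\cup D)$ is a finite graph contained in
$B(v,6n)$. A \emph{crossing} is a path in $H$ from a neighbor of
$B(v,n)$ to a neighbor of $D$. It runs from $S(v,n+1)$ to $S(v,5n)$,
so it meets $S(v,3n)$, and its distance from $N$ in $\Gamma$ is at
most $2n$.

Take any family of disjoint crossings, and let $m_j$ be the number of
them at distance exactly $j$ from $N$. By disjointness $m_0\leq K$.
Suppose that $1\leq j\leq 2n$ and $m_j>0$, and put
$$U=\bigcup_{w\in N}B(w,j-1).$$
This set has at most $K$ components. Its vertices are at distance
strictly between $n$ and $5n$ from $v$, so $B(v,n)$, $U$ and $D$ are
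pairwise disjoint. Each of the $m_j$ crossings avoids all three sets
and has an edge to each of them; choose three such edges for each
crossing. Contract these crossings, the ball $B(v,n)$, and the
components of $U$ and of $D$ to single vertices, and keep only these
vertices and the chosen edges. The result is a simple bipartite planar
graph with $3m_j$ edges and at most $m_j+2K+1$ vertices. By (E),
$$3m_j\leq 2(m_j+2K+1)-4,\qquad\text{so}\qquad m_j<4K.$$
Hence the family has at most $K+2n\cdot 4K\leq 9Kn$ members.

By (M), some set $X\subset H$ of at most $9Kn$ vertices meets every
crossing. Let $\Omega$ be the component of $v$ in $\Gamma-X$. Then
$B(v,n)\subset\Omega$ and $\bd\Omega\subset X\subset B(v,6n)$.
Finally, $\Omega$ misses $D$, for otherwise the interior of a shortest
path in $\Omega$ from $B(v,n)$ to $D$ would be a crossing that avoids
$X$. So $\Omega\subset B(v,6n)$, and in particular $\Omega$ is finite.
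\end{proof}

\noindent
{\bf Remarks:}
\medskip

\noindent
1. Doubling enters only in the first paragraph of the proof. In any
locally finite planar graph we get $|\bd\Omega|\leq 9Kn$, where $K$ is
the largest size of a subset of $B(v,7n)$ with pairwise distances
greater than $2n$.
\medskip

\noindent
2. The annulus can be made thin, as was noted in \cite{BP}. For an
integer $r\geq 1$, replace the radii $3n,5n,6n,7n$ by
$n+2r,n+4r,n+5r,n+6r$, and the separation $2n$ by $2r$. The same proof
gives $\Omega\cup\bd\Omega\subset B(v,n+5r)$ and
$|\bd\Omega|\leq 9Kr$, with $K$ the corresponding packing number. If
$r=\lfloor\epsilon n/5\rfloor\geq 1$, then $K$ is bounded in terms of
$C$ and $\epsilon$.
\medskip

\noindent
3. On a surface of Euler genus $g$ the bound in (E) becomes $2p-4+2g$.
So the theorem holds for doubling graphs on such a surface, with
$|\bd\Omega|\leq(9C^3+4g)n$.

\section{Further comments}

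Ebrahimnejad and Lee \cite{EL2} showed that the analogue of the theorem
for sphere packings in dimension three or more, asked about in
\cite{BP}, is false. In another direction the theorem does generalize:
at the cost of a slightly longer count, planarity can be replaced by
the exclusion of any finite minor. Since every finite graph is a minor
of some $K_{s,s}$, it is enough to treat these.

\begin{Prop}
Let $s\geq 2$, and let $\Gamma$ be doubling with no $K_{s,s}$ minor.
Then the conclusion of Theorem \ref{T:main} holds with $9C^3$ replaced
by a constant independent of $v$ and $n$.
\end{Prop}

\begin{proof}
For $n<s$ take $\Omega=B(v,n)$, noting that $V(v,s)$ is bounded
uniformly in $v$. Otherwise put $r=\lfloor n/s\rfloor$. For
$1\leq i\leq s$ let $N_i$ be a maximal subset of $S(v,n+5ir)$ with
pairwise distances greater than $2r$. Since $n\leq 2sr$, the volume
comparison used above gives $|N_i|\leq L$, where $L$ depends only on
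$C$ and $s$.

Consider $m$ disjoint paths in $B(v,6n)-B(v,n)$ from $S(v,n+1)$ to
$S(v,6n)$. Each passes within $2r$ of every $N_i$. So there are
vertices $w_i\in N_i$ such that at least $m/L^s$ of the paths meet all
of the balls $B(w_1,2r),\dots,B(w_s,2r)$. These balls are pairwise
disjoint. For each such path $P$ and each $i$ choose a shortest path
from $w_i$ to $P$, and call it a \emph{leg} of $P$. The legs of $P$
have at most $s(2r+1)\leq 3n$ vertices in all.

Say that two of these paths \emph{conflict} if one meets a leg of the
other. Among any $k$ of them there are at most $3nk$ conflicting pairs,
so one of the $k$ conflicts with at most $6n$ of the rest. Choosing
greedily, we find at least $m/(7nL^s)$ paths with no conflicts.

Suppose that there are $s$ paths with no conflicts. None of them
contains any $w_i$, since $w_i$ lies on a leg of each. The legs from
$w_i$ to these $s$ paths, with their last vertices removed, form a
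connected subset of $B(w_i,2r)$ that avoids the $s$ paths and is
adjacent to all of them. This gives a $K_{s,s}$ minor, a contradiction.

Therefore $m<7sL^sn$. By (M), some set $X\subset B(v,6n)-B(v,n)$ of at
most $7sL^sn$ vertices separates $B(v,n)$ from $S(v,6n)$. The component
of $v$ in $\Gamma-X$ is the required domain.
\end{proof}

The constant obtained here is much larger than in the planar case. Can
it be taken linear in the packing number of Remark 1, for each fixed
$s$?

\end{document}
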